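\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Newt}{\operatorname{Newt}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{A Note on the ABHY Realization of Halohedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Halohedron is the polytope of 1-loop planar diagrams in bi-adjoint $\phi^3$ theory. Its standard realization is a truncated cube, whose truncation constants obey coupled inequalities. We realize the $n$-dimensional Halohedron, for every $n\ge2$, as the section of a positive orthant by $n^2-n+1$ mesh relations, with positivity of the mesh constants as the only constraint. The normal fan is unimodular and its type cone is simplicial, so the construction gives every polytope with this fan. We show that for $n\ge 3$ no cyclically symmetric realization has a simplicial type cone. We also find all indecomposable Minkowski summands of the new realization, and scattering equations which map the moduli space of the annulus onto it.
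\end{abstract}

\tableofcontents

\section{Introduction}

Arkani-Hamed, Bai, He and Yan (ABHY) \cite{ABHY} obtained the tree amplitude of bi-adjoint $\phi^3$ theory from an Associahedron, cut out of the positive orthant of kinematic space by mesh relations. Any positive mesh constants may be used, and every polytope with the same normal fan arises in this way. As explained in \cite{PPPP}, this happens because the \textit{type cone} of the fan is simplicial. Cyclohedron also has realizations of this kind \cite{PPPP,AHST}; see also \cite{BM}.

Halohedron is the third and last family of polytopes among the moduli spaces of marked bordered surfaces \cite{DHV}, and it governs the planar 1-loop integrand \cite{SC,Sal}. Salvatori \cite{Sal} realized it by truncating a cube. Chhatoi \cite{Ch} identified the normal fan of this realization with the $g$-vector fan of \cite{MP} and derived constraints on the truncation constants. He set the simplicial type cone method aside, since it fails for graph associahedra in general. Padrol, Pilaud and Poullot \cite{PPP} later proved that the nested fan of a graph has a simplicial type cone only for disjoint unions of paths. Mesh relations at one loop have been found for other polytopes: the polytopes $\mathcal D_n$ and $\bar{\mathcal D}_n$ of \cite{AHST}, and a variant with tadpole facets and two sets of loop variables, described in \cite{JL,AAFV}. To our knowledge, no realization with a simplicial type cone was known for Halohedron itself.

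In this paper we construct one in every dimension, by changing the normal vectors. We start from the $\mathcal D_n$ mesh of \cite{AHST}, replace one of its two sets of loop inequalities by tadpole inequalities, and close the resulting unbounded region with one more relation. We also prove that the normals had to change. For $n\geq3$ no cyclically symmetric fan has a simplicial type cone. Salvatori's polytope has at least $2^{n-1}-n$ indecomposable Minkowski summands, while ours has exactly $n^2-n+1$. The construction is specific to the cycle-graph, and we make no claim about other graph cubeahedra.

The plan is as follows. Section \ref{s2} recalls Salvatori's inequalities. Sections \ref{s3} and \ref{s4} collect what we need about design tubings and type cones. In section \ref{s5} we give the construction for $n=2$, $n=3$ and arbitrary $n$, and state the main theorem, which is proved in section \ref{s6}. Section \ref{s7} treats the cyclically symmetric realizations. Section \ref{s8} contains the Minkowski decomposition and the scattering equations.

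\section{Facet Defining Inequalities of the Truncated Cube}\label{s2}

Let $V=\mathbb Z/n$ be the set of nodes of a cycle-graph. An \textit{interval} is a non-empty set of cyclically consecutive nodes, possibly $V$ itself. The realization of \cite{Sal,Ch} is the region of $\R^n$ given by
\begin{equation}\label{sal}
x_v\ge0\quad(v\in V),\qquad X_t:=\sum_{v\in t}(\ell_v-x_v)-\epsilon_t\ge0\quad(t\text{ an interval}).
\end{equation}
Here the $\ell_v$ are the side lengths of the cube and the $\epsilon_t$ are the depths of the cuts, with $\epsilon_t=0$ for $|t|=1$. For suitable constants this is the Halohedron $H_n$, which has $n^2+1$ facets.

The vertices $T$ of $H_n$ correspond to 1-loop planar diagrams. If $X_t$ denotes the variable of the facet $t$, the canonical form is the standard measure times
\begin{equation}\label{amp}
m_n=\sum_T\ \prod_{t\in T}\frac1{X_t}.
\end{equation}
The integrand is obtained from $m_n$ by removing tadpoles and external bubbles and then imposing momentum conservation \cite{Sal}. We leave this last step unchanged. Our aim is to replace (\ref{sal}) while keeping (\ref{amp}).

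\section{Design Tubings of the Cycle-graph}\label{s3}

There are two kinds of \textit{design tubes} \cite{DHV}. A \textit{round tube} is an interval and a \textit{square tube} is a single node. Compatibility is defined as follows:
\begin{itemize}
\item Two round tubes are compatible if they are nested, or disjoint and non-adjacent.
\item A square tube is compatible with the other square tubes, and with the round tubes not containing its node.
\end{itemize}
A \textit{design tubing} is a set of pairwise compatible design tubes. By \cite{DHV}, $H_n$ is a simple $n$-dimensional polytope whose facets are the design tubes and whose faces are the design tubings. In particular, every maximal tubing has $n$ tubes, removing one tube from it leaves a tubing contained in exactly two maximal tubings, and these flips connect all maximal tubings.

From now on we name the facet variables as follows:
\begin{itemize}
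\item $Y_k$, for $1\le k\le n$, belongs to the square tube at $k$. It is a loop propagator.
\item $X_{ij}$, for $1\le i\le n$ and $i+2\le j\le i+n$, belongs to the round tube $(i,j):=\{i+1,\dots,j-1\}$ mod $n$. We put $X_{i,i+1}=0$.
\item $X_0$ belongs to the round tube $V$.
\end{itemize}
We write $X_t$ for the variable of an arbitrary design tube $t$.

Two tubes $(i,j)$ and $(k,l)$ are incompatible exactly when their endpoints strictly interlace after one of them is shifted by a multiple of $n$. For $i\le k$ this requires $i<k$, and either $k<j<l$ or $i<l-n<j$. If the first alternative holds with $l>i+n$, then so does the second, because $l-n\le k$. Hence the following list of incompatible pairs is complete.
\begin{enumerate}
\item[(P1)] $X_{ij}$ and $Y_k$ with $i<k<j$.
\item[(P2)] $X_{ij}$ and $Y_k$ with $k<j-n$.
\item[(P3)] $X_{ij}$ and $X_{kl}$ with $i<k<j<l\le i+n$.
\item[(P4)] $X_{ij}$ and $X_{kl}$ with $i<l-n<j$.
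\item[(P5)] $X_0$ and $Y_k$.
\end{enumerate}

\section{Polyhedral fans and type cones}\label{s4}

\subsection{Type cones}

Let $\mathcal F$ be the normal fan of a simple polytope in $\R^n$ with $N$ facets and outer normals $g_t$. It is \textit{unimodular} if the normals at each vertex form a basis of $\mathbb Z^n$. The \textit{type cone} of $\mathcal F$ is the set of height vectors $h\in\R^N$ for which
\[
P_h=\{x\in\R^n \mid \langle g_t,x\rangle\le h_t\text{ for all }t\}
\]
has normal fan $\mathcal F$. We take it modulo translations of $P_h$, so that it has dimension $N-n$. It is \textit{simplicial} if it has exactly $N-n$ facets. We use two standard facts \cite{McM,CFZ,PPPP}.
\begin{itemize}
\item Let $T$ and $T'$ be the sets of facets at two adjacent vertices, with $T\smallsetminus t=T'\smallsetminus t'$. Up to scale there is a unique dependence $\sum_{s\in T\cup T'}\lambda_sg_s=0$ with $\lambda_t,\lambda_{t'}>0$. The type cone is cut out by the resulting \textit{wall inequalities} $\sum\lambda_sh_s>0$.
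\item The extreme rays of the closed type cone correspond to the indecomposable Minkowski summands of $P_h$, up to translation and scaling.
\end{itemize}

\subsection{A criterion for Halohedron}

\begin{lemma}\label{crit}
Let $X_t$ be affine functions on $\R^n$, one for each design tube. Suppose that $P=\{X_t\ge0\text{ for all }t\}$ is bounded and contains a point where all $X_t>0$. If no two incompatible variables vanish at the same point of $P$, then $P$ is a Halohedron and $X_t=0$ is its facet labelled by $t$.
\end{lemma}

\noindent\textbf{Proof}: At a vertex of $P$, the linear parts of the vanishing variables span the dual of $\R^n$. These variables form a tubing $T$, so there are at most $n$ of them. Therefore $T$ is maximal and the linear parts are independent.

For each $t\in T$, the variables of $T\smallsetminus t$ vanish on an edge of $P$. The other end of this edge carries a second maximal tubing containing $T\smallsetminus t$, which must be the flip of $T$ at $t$. Since flips connect all maximal tubings, each of them labels a vertex. Thus $P$ has the vertex-facet incidences of $H_n$. \qed

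\section{Construction of Halohedron from mesh relations}\label{s5}

We write down the two smallest cases before the general one. In each case the polytope is the set of non-negative solutions of the given relations.

\subsection{Case 1: Two nodes}

The five variables obey three relations,
\[
Y_1+X_{24}-Y_2=a_1,\qquad Y_2+X_{13}-Y_1=b_1,\qquad Y_2+X_0-X_{24}=c_0 .
\]
In the coordinates $(Y_1,Y_2)$ they give
\begin{equation}\label{n2}
X_{13}=Y_1-Y_2+b_1,\qquad X_{24}=Y_2-Y_1+a_1,\qquad X_0=-Y_1+a_1+c_0 .
\end{equation}

\subsection{Case 2: Three nodes}

The ten variables obey seven relations,
\begin{align*}
X_{13}+X_{24}-X_{14}&=c_{13}, & X_{24}+X_{35}-X_{25}&=c_{24},\\
Y_1+X_{25}-Y_2-X_{24}&=a_1, & Y_2+X_{36}-Y_3-X_{35}&=a_2,\\
Y_2+X_{14}-Y_1-X_{24}&=b_1, & Y_3+X_{25}-Y_2-X_{35}&=b_2,\\
Y_3+X_0-X_{36}&=c_0 .
\end{align*}
Their solution is
\begin{align*}
X_{13}&=Y_1-Y_2+b_1+c_{13}, & X_{14}&=Y_1-Y_3+b_1+b_2+c_{24},\\
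X_{24}&=Y_2-Y_3+b_2+c_{24}, & X_{25}&=2Y_2-Y_1-Y_3+a_1+b_2+c_{24},\\
X_{35}&=Y_2-Y_1+a_1+c_{24}, & X_{36}&=Y_3-Y_1+a_1+a_2+c_{24},\\
X_0&=-Y_1+a_1+a_2+c_{24}+c_0 .
\end{align*}

\subsection{Case 3: $n$ nodes}

For $1\le i\le n-1$ we impose
\begin{align}
X_{ij}+X_{i+1,j+1}-X_{i+1,j}-X_{i,j+1}&=c_{ij}\qquad(i+2\le j\le i+n-1),\label{M1}\\
Y_i+X_{i+1,i+n+1}-Y_{i+1}-X_{i+1,i+n}&=a_i,\label{M2}\\
Y_{i+1}+X_{i,i+n}-Y_i-X_{i+1,i+n}&=b_i,\label{M3}
\end{align}
and we add the single relation
\begin{equation}
Y_n+X_0-X_{n,2n}=c_0 .\label{M4}
\end{equation}
There are $(n-1)(n-2)+2(n-1)+1=n^2-n+1$ \textit{mesh constants}, which we denote collectively by $\mathbf c$. Let $H_n(\mathbf c)$ be the set of non-negative solutions.

\textbf{Note}: With $\tilde Y_i=X_{i,i+n}-Y_i$, the relations (\ref{M1})--(\ref{M3}) are those of the $\mathcal D_n$ polytope \cite{AHST}, up to the naming of the two loop variables in each column. We do not require $\tilde Y_i\ge0$. We require $X_{i,i+n}\geq0$ and $X_0=\tilde Y_n+c_0\ge0$ instead.

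To solve the relations, add to (\ref{M3}) a row of the relations (\ref{M1}), and add to (\ref{M2}) a column of them. For $1\le m\le n-1$ this gives
\begin{align*}
X_{mj}-X_{m+1,j}+Y_{m+1}-Y_m&=L_{mj}:=b_m+\sum_{s=j}^{m+n-1}c_{ms} &&(m+2\le j\le m+n),\\
X_{i,m+n+1}-X_{i,m+n}+Y_m-Y_{m+1}&=R_{mi}:=a_m+\sum_{r=m+1}^{i-1}c_{r,m+n} &&(m+1\le i\le n).
\end{align*}
Both identities telescope in $m$:
\begin{align}
X_{ij}+Y_k&=Y_i+X_{kj}+\sum_{m=i}^{k-1}L_{mj} &&(i<k<j,\ k\le n),\label{G1}\\
X_{ij}+Y_k&=Y_{j-n}+X_{i,k+n}+\sum_{m=k}^{j-n-1}R_{mi} &&(1\le k<j-n).\label{G2}
\end{align}
Taking $k=j-1$ in (\ref{G1}) and $k=1$ in (\ref{G2}), and then using (\ref{M4}), we find
\begin{align}
X_{ij}&=Y_i-Y_{j-1}+\sum_{m=i}^{j-2}L_{mj} &&(j\le n+1),\label{S1}\\
X_{ij}&=Y_i+Y_{j-n}-Y_1-Y_n+\sum_{m=i}^{n-1}L_{m,n+1}+\sum_{m=1}^{j-n-1}R_{mi} &&(j>n+1),\label{S2}\\
X_0&=-Y_1+c_0+\sum_{m=1}^{n-1}R_{mn}.\label{S3}
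\end{align}
So the linear map sending the $n^2+1$ variables to $(Y,\mathbf c)$ is injective. Counting dimensions, it is bijective. Hence $Y_1,\dots,Y_n$ are free coordinates on the solution space for every $\mathbf c$. Writing $X_t=h_t-\langle g_t,Y\rangle$, the outer normals are
\begin{equation}\label{g}
g(Y_k)=-e_k,\qquad g(X_0)=e_1,\qquad
g(X_{ij})=\begin{cases}e_{j-1}-e_i,& j\le n+1,\\ e_1+e_n-e_i-e_{j-n},& j>n+1.\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] $H_n(\mathbf c)$ is a Halohedron, with $X_t=0$ as the facet labelled by $t$, if and only if all mesh constants are positive.
\item[(ii)] Its normal fan $\mathcal F_n$ does not depend on $\mathbf c$ and is unimodular. Its canonical form is $m_n\,d^nY$.
\item[(iii)] Every polytope with normal fan $\mathcal F_n$ is a translate of $H_n(\mathbf c)$ for exactly one $\mathbf c>0$. The type cone of $\mathcal F_n$ is the positive orthant of mesh constants, and so it is simplicial.
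\end{enumerate}
\end{theorem}

\section{Proof of the constraints on the mesh constants}\label{s6}

Following the tree-level argument of \cite{ABHY,AHST}, we keep incompatible facets apart by a `Gauss law'. This is an identity
\begin{equation}\label{gauss}
X_t+X_{t'}=X_s+X_{s'}+C,
\end{equation}
in which $X_s$ and $X_{s'}$ are facet variables or zero, and $C$ is a non-empty sum of mesh constants.

\subsection{$n=2$ case}

For positive constants, (\ref{n2}) gives the pentagon with vertices
\[
(0,0),\quad(a_1,0),\quad(a_1+c_0,\,c_0),\quad(a_1+c_0,\,a_1+b_1+c_0),\quad(0,b_1).
\]
Three of its edges have lattice lengths $a_1$, $b_1$ and $c_0$. The other two have lengths $a_1+b_1$ and $a_1+c_0$, and so impose no further condition.

\subsection{$n=3$ case}

Two new features appear. The tubes $(1,4)=\{2,3\}$ and $(2,5)=\{3,1\}$ together cover the cycle, and the pair $X_0,Y_2$ occurs in no mesh relation. The Gauss laws for these pairs are
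\[
X_{14}+X_{25}=2X_{24}+a_1+b_1,\qquad X_0+Y_2=X_{35}+a_2+c_0 .
\]
They are instances of (\ref{G4}) and (\ref{G5}) below.

\subsection{Arbitrary $n$ case}

\noindent\textbf{To prove}: every incompatible pair $t,t'$ satisfies a Gauss law.

\noindent\textbf{Proof}: The pairs (P1) and (P2) are covered by (\ref{G1}) and (\ref{G2}). For (P3), summing (\ref{M1}) over a rectangle gives
\begin{equation}
X_{ij}+X_{kl}=X_{kj}+X_{il}+\sum_{r=i}^{k-1}\sum_{s=j}^{l-1}c_{rs}.
\end{equation}
For (P4), apply (\ref{G1}) to $X_{ij}+Y_{l-n}$ and (\ref{G2}) to $X_{kl}+Y_i$. The $Y$'s cancel in the sum, which leaves
\begin{equation}\label{G4}
X_{ij}+X_{kl}=X_{l-n,j}+X_{k,i+n}+\sum_{m=i}^{l-n-1}(L_{mj}+R_{mk}).
\end{equation}
For (P5) with $k=n$ the law is (\ref{M4}). For $k<n$, add to (\ref{M4}) the identity (\ref{G2}) for $X_{n,2n}+Y_k$. In both cases
\begin{equation}\label{G5}
X_0+Y_k=X_{n,n+k}+c_0+\sum_{m=k}^{n-1}R_{mn}.
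\end{equation}
This exhausts the list of section \ref{s3}. \qed

\medskip
\noindent\textbf{To prove}: positive constants give a Halohedron.

\noindent\textbf{Proof}: The constant terms of (\ref{S1})--(\ref{S3}) are positive, so all variables are positive when the $Y_k$ are small and positive. The inequality $X_0\ge0$ bounds $Y_1$ from above, and $X_{i,i+2}\ge0$ bounds $Y_{i+1}-Y_i$ from above for $i<n$. Hence $H_n(\mathbf c)$ is bounded. By (\ref{gauss}), two incompatible variables have a positive sum on $H_n(\mathbf c)$, so Lemma \ref{crit} applies. \qed

\medskip
\noindent\textbf{To prove}: positivity of the constants is necessary.

\noindent\textbf{Proof}: In each of (\ref{M1})--(\ref{M4}), call the first variable $X_t$ and the second $X_{t'}$. The tubes $t$ and $t'$ are incompatible. On the other hand, $t$ forms a tubing together with the tubes of the subtracted variables:
\begin{itemize}
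\item In (\ref{M1}) they are the nested tubes $(i+1,j)\subset(i,j)\subset(i,j+1)$.
\item In (\ref{M2}) and (\ref{M3}) they are the squares at $i$ and $i+1$, and the round tube on the remaining nodes.
\item In (\ref{M4}) they are the square at $n$ and the round tube on the remaining nodes.
\end{itemize}
Empty tubes are to be omitted here. Suppose $H_n(\mathbf c)$ is a Halohedron with the prescribed labels, and choose a vertex at which this tubing vanishes. There the mesh constant equals $X_{t'}$. This is positive, because the vertex lies on the facet $t$ and hence not on the facet $t'$. This completes part (i). \qed

\medskip
\noindent\textbf{To prove}: parts (ii) and (iii).

\noindent\textbf{Proof}: The normal cones are spanned by the vectors (\ref{g}) of the design tubings, so $\mathcal F_n$ is independent of $\mathbf c>0$.

Fix a vertex $T$, and let $\Lambda\subset\mathbb Z^n$ be the lattice generated by its $n$ normals. We show that $g_{t'}\in\Lambda$ for every $t'$, by induction on the value of $X_{t'}$ at $T$. This is clear for $t'\in T$. Otherwise $t'$ is incompatible with some $t\in T$, since $T$ is maximal. Evaluating (\ref{gauss}) at $T$ shows that $X_s$ and $X_{s'}$ are strictly smaller than $X_{t'}$ there. The linear part of (\ref{gauss}) then gives $g_{t'}=g_s+g_{s'}-g_t\in\Lambda$, where an absent term is read as zero. In particular all $e_k$ lie in $\Lambda$, so $\Lambda=\mathbb Z^n$.

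The canonical form of a simple polytope is $\sum_T|\det(g_t)_{t\in T}|\,d^nY/\prod_{t\in T}X_t$ \cite{ABHY,SS}. All these determinants equal one, which proves (ii).

Finally, let $P_h$ have normal fan $\mathcal F_n$, and put $X_t=h_t-\langle g_t,x\rangle$. The linear parts cancel on the left sides of (\ref{M1})--(\ref{M4}), so these sides are constants $\mathbf c(h)$. The functions $Y_k=x_k+\mathrm{const}$ identify $P_h$ with a translate of $H_n(\mathbf c(h))$, and $\mathbf c(h)>0$ by (i). The linear map $h\mapsto\mathbf c(h)$ is onto, and its $n$-dimensional kernel consists of the translations. This proves (iii). \qed

\section{Cyclically symmetric realizations}\label{s7}

The relations (\ref{M1})--(\ref{M4}) single out a starting node, as the ABHY relations do at tree level. We now show that this cannot be avoided.

\subsection{An obstruction for arbitrary normals}

\begin{theorem}\label{nogo}
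Let $\mathcal F$ be the normal fan of any realization of $H_n$, and let $\rho$ be a rotation of the cycle-graph of order $d\ge3$. Suppose that a linear automorphism of $\R^n$ carries the ray of each tube $t$ to the ray of $\rho t$. Then the type cone of $\mathcal F$ is not simplicial.
\end{theorem}

\noindent\textbf{Proof}: The automorphism sends the wall inequality of a flip to a positive multiple of that of the rotated flip, after a rescaling of the heights. So the group generated by $\rho$ permutes the facets of the type cone.

A facet determines its wall inequality up to scale, and hence the set of tubes with non-zero coefficient. This set lies in $T\cup T'$ and contains the exchanged pair $\{t,t'\}$, which is the only incompatible pair in $T\cup T'$. Therefore a rotation that fixes the facet preserves $\{t,t'\}$.

A non-trivial rotation fixes no design tube except $V$. If it preserves $\{t,t'\}$, it must therefore swap $t$ and $t'$, and its square is the identity. Hence every orbit of facets has size $d$ or $d/2$. Put $d'=d$ for odd $d$ and $d'=d/2$ for even $d$. Then $d'>1$ divides both $n$ and the number of facets. A simplicial type cone has $n^2-n+1$ facets, and this number is $1$ mod $d'$. \qed

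\subsection{Salvatori's realization}

For (\ref{sal}) we can say how far the type cone is from being simplicial. Define numbers $\eta_s$, for intervals with $|s|\ge2$, by $\epsilon_t=\sum_{s\subseteq t}\eta_s$. All sums over $s$ below run over such intervals.

\begin{proposition}
The inequalities (\ref{sal}) define a Halohedron with the prescribed labels if and only if
\begin{equation}\label{eta}
\eta_t>0\quad(2\le|t|<n),\qquad \sum_{s\ni v,v'}\eta_s>0\quad(v\ne v'),\qquad \sum_{s\ni v}\eta_s<\ell_v\quad(v\in V).
\end{equation}
The closure of this cone has at least $2^{n-1}-n$ extreme rays.
\end{proposition}

The first two families are the constraints considered in \cite{Ch}, and they describe the type cone of the cyclohedral facet \cite{PPP}. The third family comes from the square tubes.

\medskip
\noindent\textbf{Proof}: For any set $S$ of nodes, let $X_S$ be the sum of the variables of its connected components. For incompatible round tubes $t,t'$, and for $v\in t$, we have
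\[
X_t+X_{t'}=X_{t\cup t'}+X_{t\cap t'}+\sum_{\substack{s\subseteq t\cup t'\\ s\not\subseteq t,\ s\not\subseteq t'}}\eta_s,
\qquad
x_v+X_t=X_{t\smallsetminus v}+\ell_v-\sum_{v\in s\subseteq t}\eta_s .
\]
Assume (\ref{eta}). The first constant is positive if $t\cup t'\ne V$, since it is then a non-empty sum of positive terms. If $t\cup t'=V$, choose $v\in t\smallsetminus t'$ and $v'\in t'\smallsetminus t$. The sum then includes all $s\ni v,v'$, and its other terms are positive.

The second constant is positive for $t=V$ by (\ref{eta}). For $t\neq V$ it exceeds its value for $V$ by $\sum_{s\ni v,\,s\not\subseteq t}\eta_s$, which is positive by the same argument with any $v'\notin t$. Induction on $|t|$ now gives $X_t>0$ at $x=0$, and Lemma \ref{crit} applies.

Conversely, each inequality in (\ref{eta}) asserts the positivity of one of these constants. For the first two families take $t=r\smallsetminus v$ and $t'=r\smallsetminus v'$, where $r$ is a proper interval with ends $v,v'$, or $r=V$. For the third take $t=V$. As in section \ref{s6}, the constant is the value of the second variable on the left at a vertex where all the other variables in the identity vanish. So it is positive.

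To find extreme rays, cut the cycle into $2m+1\ge3$ intervals, which we call blocks. There are $2^{n-1}-n$ ways to do so. Put $\eta_s=1$ on the $2m+1$ unions of $m+1$ consecutive blocks, $\eta_V=-1$, and $\eta_s=0$ otherwise. Choose $\ell$ to make the third family of (\ref{eta}) equalities. Any two nodes lie in a common union, so this point is in the closed cone.

Two nodes taken from the first and last blocks of a union lie in no other union. The inequalities that are tight at this point therefore force $\eta_s=-\eta_V$ on each union, and they determine the point up to scale. Different cuts give different rays. \qed

\section{Minkowski summands and scattering equations}\label{s8}

By Theorem \ref{main}, $H_n(\mathbf c)$ has one indecomposable summand for each mesh constant. We identify them by the method of stringy canonical forms \cite{AHL}. This method was applied to Cyclohedron in \cite{HLRZ}, and to cubeahedra attached to trees in \cite{HLSZ}.

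\subsection{The summands}

Take variables $w_1,\dots,w_{n+1}$. For $1\le i\le n$ define
\begin{gather*}
A_i=w_i+\dots+w_n,\qquad B_i=A_i+w_{n+1},\\
D_{ij}=A_i-A_j\quad(i<j\le n),\qquad D_{i,j+n}=(A_i-A_n)A_j+A_iB_n\quad(1\le j\le i).
\end{gather*}
These polynomials have non-negative coefficients. To the constants $c_{ij}$, $b_i$, $a_i$, $c_0$ we attach the polynomials $F=D_{ij}$, $A_i$, $B_i$, $B_n$ respectively, and we write $c_F$ for the constant attached to $F$. We use the $n+1$ facet variables
\[
\xi=(X_{13},X_{24},\dots,X_{n-1,n+1},\,Y_n,\,X_0).
\]
By (\ref{S1}), the first $n$ of them are related to the $Y_k$ by a unimodular affine map.

\begin{theorem}\label{mink}
For all $\mathbf c\ge0$, in the coordinates $\xi$,
\[
H_n(\mathbf c)=\sum_Fc_F\,\Newt(F),
\]
where $\Newt$ denotes the Newton polytope. For $\mathbf c>0$ these $n^2-n+1$ polytopes are, up to translation and scaling, all the indecomposable summands of $H_n(\mathbf c)$.
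\end{theorem}

The linear polynomials $F$ are all the sums of two or more consecutive $w$'s, and their simplices add up to an $n$-dimensional Associahedron \cite{Pos}. Halohedron is thus an Associahedron plus the Newton polytopes of $\binom{n-1}2$ quadrics.

\medskip
\noindent\textbf{Proof}: An annulus with $n$ marked points on one boundary is described by a decreasing positive sequence $z_k$ with $z_0=1$ and $z_{k+n}=z_nz_k$. The ratios $y_k=z_k/z_{k-1}$, $1\le k\le n$, range over $(0,1)^n$. To the facets $Y_k$, $X_0$, $X_{i,i+n}$, and $X_{ij}$ with $j<i+n$, attach the functions
\[
u_{Y_k}=y_k,\qquad u_0=1-z_n,\qquad u_{i,i+n}=\frac{z_i-z_{i+n-1}}{z_i-z_{i+n}},\qquad
u_{ij}=\frac{(z_i-z_{j-1})(z_{i-1}-z_j)}{(z_{i-1}-z_{j-1})(z_i-z_j)} .
\]
They all take values in $(0,1)$. We determine in two ways when $K=\prod_tu_t^{X_t}$ is bounded.

First, for a round tube $t$ put $f_t=1-\prod_{v\in t}y_v$. Then $u_V=f_V$, and $u_t=f_t/f_V$ for $|t|=n-1$. For a shorter tube with neighbouring nodes $i$ and $j$,
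\[
u_t=\frac{f_t\,f_{t\cup\{i,j\}}}{f_{t\cup i}\,f_{t\cup j}} .
\]
Fix a round tube $s$. Put $y_v=1-\delta$ for $v\in s$ and $y_v=1/2$ otherwise, and let $\delta\to0$. Then $f_t$ vanishes to first order if $t\subseteq s$, and has a non-zero limit otherwise. Hence $u_s\to0$, while every other $u_t$ has a non-zero limit. For a square tube $k$ the same is achieved by $y_k\to0$, with the other $y_v=1/2$. Therefore $K$ is bounded if and only if all $X_t\ge0$.

Second, put $z_i=A_i/B_i$ for $1\le i\le n$. Since $z_i/(1-z_i)=A_i/w_{n+1}$, this identifies $(0,1)^n$ with the positive vectors $w$ modulo scaling. With the conventions $A_0=B_0=D_{0j}=1$ and $B_{j+n}=B_jB_n$, direct substitution gives
\[
z_i-z_j=\frac{w_{n+1}D_{ij}}{B_iB_j},\qquad D_{i,i+n}=A_iB_i,\qquad D_{n,j+n}=A_nB_n .
\]
It follows that
\[
u_{Y_i}=\frac{A_iB_{i-1}}{A_{i-1}B_i},\qquad u_0=\frac{w_{n+1}}{B_n},\qquad
u_{i,i+n}=\frac{D_{i,i+n-1}}{A_iB_{i-1}},\qquad u_{ij}=\frac{D_{i,j-1}D_{i-1,j}}{D_{i-1,j-1}D_{ij}} .
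\]
We now collect exponents in $K$. Let $1\le i\le n-1$.
\begin{itemize}
\item $D_{i,i+1}=w_i$ has exponent $X_{i,i+2}$.
\item $D_{ij}$, for $i+2\le j\le i+n-1$, has exponent $-c_{ij}$ by (\ref{M1}).
\item $D_{i,i+n}=A_iB_i$ has exponent $X_{i+1,i+n}$. Including this, the total exponents of $A_i$ and $B_i$ are $-b_i$ and $-a_i$, by (\ref{M3}) and (\ref{M2}).
\item The factors $D_{nj}$ cancel within each $u_{nj}$, $j<2n$, and $u_{n,2n}=B_n/B_{n-1}$. So $A_n=w_n$ has exponent $Y_n$, $w_{n+1}$ has exponent $X_0$, and $B_n$ has exponent $-c_0$ by (\ref{M4}).
\end{itemize}
Thus
\begin{equation}\label{KN}
K=w^{\xi}\prod_FF^{-c_F}.
\end{equation}
As a function of $\log w$, each $\log F$ differs by a bounded amount from the support function of $\Newt(F)$. So (\ref{KN}) is bounded if and only if $\xi\in\sum_Fc_F\Newt(F)$.

Comparing the two criteria proves the equality. The last statement follows from Theorem \ref{main}(iii), since the extreme rays of an orthant are its coordinate axes. \qed

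\subsection{The scattering map}

We use the following result of \cite{AHL}. Let $F$ run over polynomials in $n$ variables with non-negative coefficients, let $c_F>0$, and suppose that $P=\sum c_F\Newt(F)$ has dimension $n$. Then $w\mapsto\big(\sum_Fc_F\,w_k\partial_k\log F\big)_k$ is a diffeomorphism from $\R^n_{>0}$ onto the interior of $P$. For $\xi$ in this interior, the integral $(\alpha')^n\int d^n\!\log w\,\big(w^\xi\prod F^{-c_F}\big)^{\alpha'}$ converges, and it tends to the canonical function of $P$ as $\alpha'\to0$.

Set $w_{n+1}=1$ and let $\mathbf c>0$. By (\ref{KN}) and Theorem \ref{mink}, the scattering equations $d\log K=0$, solved for $\xi$, map the moduli space $(0,1)^n$ diffeomorphically onto the interior of $H_n(\mathbf c)$.

We also have $d\log z_i=dA_i/(A_iB_i)$, $1-y_1=1/B_1$, and $1-y_i=w_{i-1}/(A_{i-1}B_i)$ for $i\ge2$. These give $d^n\!\log w=\pm\prod_k dy_k/(y_k(1-y_k))$. By Theorem \ref{main}(ii), at every interior point of $H_n(\mathbf c)$,
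\[
\lim_{\alpha'\to0}\ (\alpha')^n\int_{(0,1)^n}\prod_{k=1}^n\frac{dy_k}{y_k(1-y_k)}\ \prod_tu_t^{\alpha'X_t}=m_n .
\]
Both sides are cyclically symmetric. The loss of symmetry required by Theorem \ref{nogo} enters only through the choice of the coordinates $w$.

\begin{thebibliography}{99}
\bibitem{ABHY} N.~Arkani-Hamed, Y.~Bai, S.~He, G.~Yan, \textit{Scattering forms and the positive geometry of kinematics, color and the worldsheet}, arXiv:1711.09102.
\bibitem{PPPP} A.~Padrol, Y.~Palu, V.~Pilaud, P.-G.~Plamondon, \textit{Associahedra for finite type cluster algebras and minimal relations between $g$-vectors}, arXiv:1906.06861.
\bibitem{AHST} N.~Arkani-Hamed, S.~He, G.~Salvatori, H.~Thomas, \textit{Causal diamonds, cluster polytopes and scattering amplitudes}, arXiv:1912.12948.
\bibitem{BM} V.~Bazier-Matte, N.~Chapelier-Laget, G.~Douville, K.~Mousavand, H.~Thomas, E.~Y{\i}ld{\i}r{\i}m, \textit{ABHY associahedra and Newton polytopes of $F$-polynomials for cluster algebras of simply laced finite type}, J. Lond. Math. Soc. 109 (2024), e12817.
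\bibitem{DHV} S.~Devadoss, T.~Heath, W.~Vipismakul, \textit{Deformations of bordered surfaces and convex polytopes}, Notices Amer. Math. Soc. 58 (2011), 530--541.
\bibitem{SC} G.~Salvatori, S.~Cacciatori, \textit{Hyperbolic geometry and amplituhedra in 1+2 dimensions}, JHEP 08 (2018), 167.
\bibitem{Sal} G.~Salvatori, \textit{1-loop amplitudes from the Halohedron}, arXiv:1806.01842.
\bibitem{Ch} S.~Chhatoi, \textit{A note on convex realization of Halohedron}, arXiv:1910.13786.
\bibitem{MP} T.~Manneville, V.~Pilaud, \textit{Compatibility fans for graphical nested complexes}, arXiv:1501.07152.
\bibitem{PPP} A.~Padrol, V.~Pilaud, G.~Poullot, \textit{Deformation cones of graph associahedra and nestohedra}, arXiv:2109.09200.
\bibitem{JL} M.~Jagadale, A.~Laddha, \textit{Towards positive geometries of massive scalar field theories}, arXiv:2206.07979.
\bibitem{AAFV} F.~Ardila-Mantilla, N.~Arkani-Hamed, C.~Figueiredo, F.~Vaz\~ao, \textit{Combinatorics of the cosmohedron}, arXiv:2603.03425, Appendix A.
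\bibitem{McM} P.~McMullen, \textit{Representations of polytopes and polyhedral sets}, Geom. Dedicata 2 (1973), 83--99.
\bibitem{CFZ} F.~Chapoton, S.~Fomin, A.~Zelevinsky, \textit{Polytopal realizations of generalized associahedra}, Canad. Math. Bull. 45 (2002), 537--566.
\bibitem{SS} G.~Salvatori, S.~Stanojevic, \textit{Scattering amplitudes and simple canonical forms for simple polytopes}, arXiv:1912.06125.
\bibitem{AHL} N.~Arkani-Hamed, S.~He, T.~Lam, \textit{Stringy canonical forms}, arXiv:1912.08707.
\bibitem{HLRZ} S.~He, Z.~Li, P.~Raman, C.~Zhang, \textit{Stringy canonical forms and binary geometries from associahedra, cyclohedra and generalized permutohedra}, arXiv:2005.07395.
\bibitem{HLSZ} S.~He, X.~Li, Y.-X.~Su, F.~Zhu, \textit{Tropical and stringy integrals for in-in correlators}, arXiv:2608.19720.
\bibitem{Pos} A.~Postnikov, \textit{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.
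\end{thebibliography}

\end{document}
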